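\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{remark}[thm]{REMARK}
\numberwithin{equation}{section}

\title{A quadratic Hautus test for parabolic systems and rapid stabilization with one scalar control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the decay rates that finitely many scalar controls can impose on a semilinear parabolic system whose linearization has uncontrollable modes. To each such mode we attach a quadratic transfer function. A rate is attainable, with an overshoot of the order of the square root of the initial datum, if and only if for every slower uncontrollable mode this function changes sign (real eigenvalue) or does not vanish identically (non-real eigenvalue). The rate is then achieved by a continuous time-periodic feedback, and by a continuous \emph{stationary} feedback when the uncontrollable modes are stable. This answers the question of Gagnon, Hayat, Xiang and Zhang on the viscous Burgers equation on the torus. One scalar control gives rapid stabilization for almost every choice of signs in the cosine series of their profile, whereas the best rate for a point actuator is exactly $4$.
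\end{abstract}

\tableofcontents

\section{Introduction}

Our starting point is the viscous Burgers equation driven by a single scalar control,
\begin{equation}\label{burgers}
\begin{cases}
\partial_t y-\partial_x^2y+\partial_x(y^2/2)=u(t)\phi, & (t,x)\in(0,+\infty)\times\T,\\
y(0)=y_0,
\end{cases}
\end{equation}
where $\T=\R/2\pi\Z$ and $\phi$ is a fixed real profile. Gagnon, Hayat, Xiang and Zhang \cite{GHXZ} obtained arbitrarily large decay rates for this equation with two scalar controls. They also observed that the linearized equation needs two: the eigenvalues $-n^2$ are double, so one control misses a direction for every $n\geq1$. In Section 7.3 of their paper they ask whether the nonlinear term allows rapid stabilization with only one.

This is an instance of a general question. Stabilization by linearization stops at the first uncontrollable eigenvalue. When can the nonlinearity be used to go past it, and with what kind of feedback? We answer this question for systems of the form
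\begin{equation}\label{sys}
\dot y=Ay+Bu+F(y),\qquad u(t)\in\R^m .
\end{equation}

\subsection{Main results}

All spaces are real, and linear and bilinear maps are extended to the complexifications without conjugation. An \emph{eigenfunctional} of $A$ with eigenvalue $\mu$ is a continuous linear form $\psi\neq0$ such that $\psi A=\mu\psi$. It is taken real when $\mu$ is real. If $\psi B=0$, we call $\psi$ and $\mu$ \emph{uncontrollable}. We make three assumptions.
\begin{itemize}
\item[(H1)] $A$ has compact resolvent and generates an analytic semigroup on a Hilbert space $Y$, and $B\in\mathcal L(\R^m,Y)$. The state space is $X=D((\lambda_0-A)^\alpha)$, with $0\le\alpha<1$ and $\lambda_0$ large. Its norm is $\|\cdot\|$.
\item[(H2)] $F$ is Lipschitz from a neighborhood of $0$ in $X$ to $Y$, and $\|F(y)-Q(y,y)\|_Y\le C\|y\|^3$ there, for a bounded symmetric bilinear map $Q:X\times X\to Y$.
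\item[(H3)] For every $e\in\R^m\setminus\{0\}$ there is $c>0$ such that infinitely many eigenvalues have an eigenfunctional with $|\psi(Be)|\geq c|\psi B|>0$.
\end{itemize}
For $m=1$, (H3) only says that the control acts on infinitely many modes. Controls are measurable and locally bounded. Solutions are mild solutions, continuous with values in $X$.

\begin{defn}[Quadratic Hautus test]
Let $G(s)=(s-A)^{-1}B$ and let $\psi$ be an uncontrollable eigenfunctional with eigenvalue $\mu$. For all but finitely many $\omega\in\R$, define the $m\times m$ matrix $\Pi_\psi(\omega)$ by
\[
e^{\mathsf T}\,\Pi_\psi(\omega)\,e'=\psi\Big(Q\big(G(\tfrac\mu2-i\omega)e,\;G(\tfrac\mu2+i\omega)e'\big)\Big).
\]
If $\mu$ is real, $\Pi_\psi$ is Hermitian, and $\psi$ \emph{passes the test} if $\Pi_\psi$ is neither everywhere $\geq0$ nor everywhere $\le0$. If $\mu$ is not real, $\psi$ \emph{passes the test} if $\Pi_\psi\not\equiv0$.
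\end{defn}

By a \emph{feedback law} we mean a continuous map $U:\R\times X\to\R^m$ that is periodic in time, locally Lipschitz on $\R\times(X\setminus\{0\})$, and satisfies $|U(t,y)|\le C\|y\|^{1/2}$ for $\|y\|\le1$. It is \emph{stationary} if it does not depend on $t$.

\begin{thm}\label{main}
Assume (H1)--(H3). Let $\lambda>0$ be such that no uncontrollable eigenvalue has real part $-\lambda$. The following are equivalent.
\begin{itemize}
\item[(i)] Every uncontrollable eigenfunctional with $\Re\mu>-\lambda$ passes the quadratic Hautus test.
\item[(ii)] There are $\sigma>1/3$ and $C>0$ such that, for every small $y_0\in X$, some control yields a solution of \eqref{sys} with $y(0)=y_0$ and
\[
\|y(t)\|+|u(t)|\le Ce^{-\lambda t}\|y_0\|^{\sigma},\qquad t\geq0 .
\]
\item[(iii)] There are a feedback law $U$ and $C,\eps_0>0$ such that, for $t_0\in\R$ and $\|y_0\|\le\eps_0$, the system \eqref{sys} with $u=U(t,y)$ and $y(t_0)=y_0$ has a unique solution on $[t_0,+\infty)$, and
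\[
\|y(t)\|+|u(t)|\le Ce^{-\lambda (t-t_0)}\|y_0\|^{1/2},\qquad t\geq t_0 .
\]
\end{itemize}
If all uncontrollable eigenvalues have negative real part, $U$ can be chosen stationary.
\end{thm}

\begin{remark}\label{half}
The exponent $1/2$ is optimal as soon as there is an uncontrollable eigenvalue with $\Re\mu>-\lambda$; see Section \ref{sec:nec}. Thus the linear Hautus test decides (ii) for $1/2<\sigma\le1$, and the quadratic test decides it for $1/3<\sigma\le1/2$.
\end{remark}

We call a system \emph{rapidly stabilizable} if (iii) holds for every $\lambda>0$ with a stationary feedback law.

\begin{thm}\label{thm-burgers}
Consider \eqref{burgers} in $X=L^2(\T)$.
\begin{itemize}
\item[(1)] Let $\phi\in H^{-1}(\T)$ have nonzero mean and, for each $n\geq1$, a nonzero projection $\phi_n$ on $\operatorname{span}\{\cos nx,\sin nx\}$. Then \eqref{burgers} is rapidly stabilizable if and only if, for each $n\geq1$, the function
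\[
I_n(\omega)=\int_\T\phi_n\,\big|(i\omega-\tfrac{n^2}2-\partial_x^2)^{-1}\phi\big|^2dx,\qquad\omega\neq0,
\]
takes both signs.
\item[(2)] Let $\phi=\sum_{n\geq0}\epsilon_na_n\cos nx$, where $0<c<a_n<C$ and the $\epsilon_n$ are independent uniform signs. Almost surely, \eqref{burgers} is rapidly stabilizable.
\item[(3)] Let $\phi=\delta_0$. For every $\lambda<4$, (iii) holds with a stationary feedback law. On the other hand, there is $\eps_0>0$ such that, if $y_0=\eps\sin2x$ with $0<\eps<\eps_0$ and $\lambda>4$, no control yields a solution with $\sup_t\|y(t)\|\le\eps_0$ and $\sup_te^{\lambda t}\|y(t)\|<+\infty$.
\end{itemize}
\end{thm}

The profiles in (2) and (3) satisfy the assumptions made in \cite{GHXZ} on the second of their two profiles. So their first control can almost always be removed, but not always. The obstruction in (3) assumes nothing about the overshoot exponent or the size of the control.

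The test also applies when multiplicities are unbounded, as for the Stokes operator in a three-dimensional ball. There, no finite number of scalar controls gives the linearized system arbitrary decay rates.

\begin{thm}\label{thm-ns}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain and $\cO\subset\Omega$ a nonempty open set. Let $A=\mathbb P\Delta$ be the Stokes operator with no-slip conditions, $\mathbb P$ being the Leray projector. Set $X=D((-A)^{1/2})$ and $Y=D((-A)^{1/4})'$, and let $Y_\cO$ be the closure in $Y$ of the divergence-free fields in $C_c^\infty(\cO)$. For every $\phi$ in a residual subset of $Y_\cO$, the Navier--Stokes system $\dot y=Ay-\mathbb P(y\cdot\nabla y)+u(t)\phi$ is rapidly stabilizable.
\end{thm}

\subsection{Related results: the linear test and power series expansions}

When no uncontrollable eigenvalue is in the way, parabolic systems are stabilized by linear feedback; see Badra and Takahashi \cite{BT}. The backstepping approach of \cite{GHXZ} has since been extended to general classes of systems \cite{BH,HL} and made quantitative \cite{GHMXZ}. All these results require the linear Hautus condition up to the prescribed rate.

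Coron and Cr\'epeau \cite{CC} recovered uncontrollable directions of the KdV equation by a power series expansion. Three works that use this idea for stabilization are closest to ours. Coron and Rivas \cite{CR}, in finite dimension, and Coron, Rivas and Xiang \cite{CRX}, for KdV at some critical lengths, obtain \emph{some} exponential rate with time-periodic feedback. We borrow from them the quadratic model and the gauge in which uncontrollable components enter through a square root. Chowdhury and Ervedoza \cite{CE} exceed the linear limit on the decay rate for the Navier--Stokes equations in a channel, with open-loop controls.

Quadratic terms can also obstruct controllability. For a Burgers equation on an interval this was shown by Marbach \cite{M} and by Nguyen and Tran \cite{NT}. Beauchard and Marbach \cite{BM} exhibit both obstructions and recovered directions for scalar-input heat equations. Studying quadratic terms through the Fourier transform in time goes back at least to \cite{BM,CKN}. See also Brockett \cite{B} on finite-dimensional systems with quadratic drift, and Kawski \cite{K} on H\"older feedback in the plane.

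\subsection{Contributions}

The first contribution is a necessary and sufficient condition that is checked one eigenvalue at a time, like the linear Hautus test. It allows any number of uncontrollable modes, Jordan blocks, and unstable uncontrollable eigenvalues. It does not need the controllable part of the linearization to be null controllable.

The second is the stationary feedback. To our knowledge, continuous stationary feedback was not known to produce exponential decay beyond the uncontrollable spectrum of a parabolic equation. As in Coron \cite{C95}, we obtain a feedback from an embedded family of open-loop trajectories. The new ingredient is that the state of a parabolic system determines the whole past of a piecewise affine input (Lemma \ref{memory}). This gives the embedding without a genericity argument, and lets the state replace the clock.

\subsection{Structure of the paper}

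Section \ref{sec:setting} introduces a quadratic model of \eqref{sys}. Section \ref{sec:test} shows that the test is necessary and derives open-loop controls from it. These are turned into feedback laws in Section \ref{sec:build}. Well-posedness is treated in Section \ref{sec:wp}, and the three theorems are proved in Section \ref{sec:proofs}.

\section{Functional setting}\label{sec:setting}

We fix $\lambda$ as in Theorem \ref{main}, set $\lambda'=\lambda+1$, and let $\Lambda>\lambda'$ be a parameter. We use the standard estimates for analytic semigroups and the Gronwall inequality with kernel $t^{-\alpha}$; see \cite[Chapters 1, 3 and 7]{H}.

\subsection{Spectral decomposition and the quadratic model}

Let $P$ be the spectral projection of $A$ for $\{\Re s\geq-\Lambda\}$, and let $Y_c\subset PY$ be the controllable subspace of the finite-dimensional pair $(A|_{PY},PB)$. By pole shifting there is $K=KP\in\mathcal L(Y,\R^m)$ such that $A+PBK$, restricted to $Y_c$, has its spectrum in $\{\Re s<-\Lambda\}$. Set $A_K=A+BK$ and $Z=Y_c\oplus\ker P$.

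The space $Z$ contains the range of $B$ and is invariant under $A_K$. On $Z$ the operator $A_K$ is block triangular with spectrum in $\{\Re s<-\Lambda\}$, and on $Y/Z$ its spectrum lies in $\{\Re s\geq-\Lambda\}$. Hence $Z$ is a spectral subspace of $A_K$. It follows that the eigenfunctionals of $A_K$ with $\Re\mu\geq-\Lambda$ are exactly the uncontrollable eigenfunctionals of $A$ with $\Re\mu\geq-\Lambda$. We have
\[
Y=Z\oplus E_1\oplus E,
\]
where $E_1$ and $E$ are the finite-dimensional spectral subspaces of $A_K$ for $\{-\Lambda\le\Re s<-\lambda\}$ and $\{\Re s>-\lambda\}$. Let $P_E$ be the projection on $E$ and $J=A_K|_E$. The eigenfunctionals of $J$ are those appearing in (i). In particular the spectrum of $J$ does not depend on $\Lambda$. For some $0<\lambda_-<\lambda<\lambda_+$, and all $t>0$, $z\in Z$,
\begin{equation}\label{semigroup}
\begin{gathered}
\|e^{-tJ}\|\le Ce^{\lambda_-t},\qquad\|e^{tA_K}|_{E_1}\|\le Ce^{-\lambda_+t},\\
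\|e^{tA_K}z\|\le Ce^{-\Lambda t}\min\big(\|z\|,\,t^{-\alpha}\|z\|_Y\big).
\end{gathered}
\end{equation}

We write a state as $x=(w,\zeta)$, with $w=z+\eta\in Z\oplus E_1$ and $\zeta\in E$, and we put $u=Ky+v$. Let $q=P_EQ$ and $q(w)=q(w,w)$. The \emph{model} is
\begin{equation}\label{model}
\dot w=A_Kw+Bv,\qquad\dot\zeta=J\zeta+q(w).
\end{equation}
It preserves the condition $\eta=0$. It is invariant under $(x,v)\mapsto(D_\eps x,\eps v)$, where $D_\eps(w,\zeta)=(\eps w,\eps^2\zeta)$. Solutions with $v=0$ are called \emph{free}, and $\Phi_t$ denotes their flow. Given a Euclidean norm $|\cdot|$ on $E$, define
\[
\xi=\zeta+\int_0^\infty e^{-tJ}q(e^{tA_K}w)\,dt,\qquad\rho(x)=\big(\|w\|^2+|\xi|\big)^{1/2}.
\]
Along free solutions $\dot\xi=J\xi$. The gauge $\rho$ is comparable to $\|w\|+|\zeta|^{1/2}$ and satisfies $\rho(D_\eps x)=\eps\rho(x)$. It is Lipschitz on every \emph{shell}, that is, on every set $\{r_1\le\rho\le r_2\}$ with $0<r_1<r_2<\infty$. Near the origin,
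\begin{equation}\label{gauge}
c\|x\|\le\rho(x)\le C\|x\|^{1/2}.
\end{equation}

\subsection{The state determines the past input}

The next lemma is the only place where (H3) is used.

\begin{lem}\label{memory}
Let $e\in\R^m$, and let $g:[0,+\infty)\to\R^m$ be compactly supported and piecewise affine, with finitely many pieces and possibly with jumps. Set
\[
f=Be+\int_0^\infty e^{sA_K}Bg(s)\,ds .
\]
Unless $e=0$ and $g=0$ a.e., infinitely many eigenvalues of $A_K$ have an eigenfunctional that does not vanish at $f$. In particular $f\neq0$.
\end{lem}

\begin{proof}
Let $d(\nu)=e+\int_0^\infty e^{\nu s}g(s)ds$ and let $\nu\to\infty$ in the spectrum of $A$. Then $\Re\nu\to-\infty$ and $|\nu|\le C|\Re\nu|$. If $e\neq0$, then $d(\nu)\to e_0:=e$. Otherwise let $s_0$ be the minimum of the support of $g$. As $s\downarrow s_0$ we have $g(s)\sim(s-s_0)^le_0$ with $l\in\{0,1\}$ and $e_0\neq0$. Integrating on the first piece gives $(-\nu)^{l+1}e^{-\nu s_0}d(\nu)\to e_0$.

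Apply (H3) to $e_0$. We get eigenfunctionals $\psi_j$ of $A$ with eigenvalues $\nu_j\to\infty$, such that $b_j=\psi_jB$ satisfies $|b_j|=1$ and $|b_je_0|\geq c$. Let $A_0=(A+PBK)|_{PY}$, so that $PA_K=A_0P$. For large $j$,
\[
\tilde\psi_j=\psi_j+b_jK(\nu_j-A_0)^{-1}P
\]
satisfies $\tilde\psi_jA_K=\nu_j\tilde\psi_j$ and $\tilde\psi_jB=b_j+o(1)$. Hence $\tilde\psi_j(f)=(b_j+o(1))\,d(\nu_j)\neq0$ for large $j$.
\end{proof}

\section{From the linear to the quadratic test}\label{sec:test}

Let $\cV$ be the space of continuous, compactly supported, piecewise affine functions $\R\to\R^m$ with finitely many pieces. Set
\[
z_v(t)=\int_0^\infty e^{sA_K}Bv(t-s)\,ds,\qquad M(v,v')=\int_\R e^{-tJ}q\big(z_v(t),z_{v'}(t)\big)\,dt\in E,
\]
and $M(v)=M(v,v)$. Translations act by
\begin{equation}\label{shift}
M\big(v(\cdot-\tau),v'(\cdot-\tau)\big)=e^{-\tau J}M(v,v').
\end{equation}

\begin{lem}\label{signs}
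Let $\psi$ be an eigenfunctional of $J$ with eigenvalue $\mu$. The form $\psi M$ extends continuously to all $v$ with $e^{-\mu t/2}v\in L^2(\R)$. Moreover, $\psi$ passes the test if and only if $\Re\psi M(v)$ takes both signs on $\cV$.
\end{lem}

\begin{proof}
Put $V=e^{-\mu t/2}v$. Then $e^{-\mu t/2}z_v$ is the convolution of $V$ with the kernel $1_{t>0}\,e^{t(A_K-\mu/2)}B$, which is integrable by \eqref{semigroup}. The Fourier transform of this kernel is $G_K(\mu/2+i\omega)$, where $G_K(s)=(s-A_K|_Z)^{-1}B$. By Plancherel's theorem,
\[
\psi M(v,v')=\frac1{2\pi}\int_\R\widehat V(-\omega)^{\mathsf T}\,\Pi^K_\psi(\omega)\,\widehat{V'}(\omega)\,d\omega ,
\]
where the bounded continuous function $\Pi_\psi^K$ is defined like $\Pi_\psi$, with $G_K$ in place of $G$. This proves the first claim.

We have $G_K=GH$ with $H=I+KG_K$. Therefore $\Pi^K_\psi(\omega)=H(\frac\mu2-i\omega)^{\mathsf T}\Pi_\psi(\omega)H(\frac\mu2+i\omega)$. The matrix $H(\frac\mu2+i\omega)$ is analytic in $\omega$ and tends to $I$ at infinity, so it is invertible for all but finitely many $\omega$. The test can thus be read on $\Pi_\psi^K$.

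If $\mu$ is real, $\psi M$ is semidefinite if and only if its Hermitian extension to complex $V$ is, that is, if and only if $\Pi^K_\psi$ has a fixed sign. If $\mu$ is not real, $\psi M\equiv0$ if and only if $\Pi_\psi^K\equiv0$, by polarization and complexification. In this case, if $\psi M(v)\neq0$, then $\Re\psi M$ takes both signs on the translates of $v$, by \eqref{shift}.
\end{proof}

\subsection{Non-stabilizability when the test fails}\label{sec:nec}

\begin{prop}\label{nec}
In Theorem \ref{main}, (ii) implies (i).
\end{prop}

\begin{proof}
Suppose that (ii) holds and that $\psi$ fails the test. By Lemma \ref{signs} we may assume $\Re\psi M\le0$. Take $y_0=-\eps\zeta_*$, where $\zeta_*\in E$ and $\Re\psi(\zeta_*)=1$. Let $(y,u)$ be given by (ii), and let $v=u-Ky$, extended by zero to $t<0$. Since $e^{-tJ}\zeta(t)\to0$,
\begin{equation}\label{duh}
\zeta(t)=-\int_t^\infty e^{(t-s)J}P_EF(y)\,ds,\qquad w(t)=z_v(t)+\int_0^te^{(t-s)A_K}(I-P_E)F(y)\,ds .
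\end{equation}
By \eqref{semigroup}, $\|y(t)-z_v(t)\|\le C\eps^{2\sigma}e^{-\lambda t}$. Hence $P_EF(y)=q(z_v)+O(\eps^{3\sigma}e^{-2\lambda t})$. The first identity in \eqref{duh}, at $t=0$, gives
\[
\eps=\Re\psi M(v)+O(\eps^{3\sigma})\le C\eps^{3\sigma}.
\]
This is impossible for small $\eps$.
\end{proof}

Whether or not the test holds, \eqref{duh} gives $\|y_0\|\le C\|y_0\|^{2\sigma}$ for small $y_0\in E$. So $\sigma\le1/2$ if $E\neq\{0\}$. If $E=\{0\}$, the linear feedback $K$ gives $\sigma=1$. This proves Remark \ref{half}.

\subsection{Steering the uncontrollable modes when the test holds}

Until the end of Section \ref{sec:build} we assume (i) and $E\neq\{0\}$. The \emph{index} of a real quadratic form is the supremum of the dimensions of the subspaces on which it is positive definite. It is finite if and only if the form is $\le0$ on a subspace of finite codimension. We first pass from eigenfunctionals to arbitrary linear forms.

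\begin{lem}\label{index}
For every nonzero real linear form $\ell$ on $E$, the form $\ell M$ has infinite index on $\cV$.
\end{lem}

\begin{proof}
Let $\cK_n$ be the set of $\ell$ for which the index is at most $n$. It is a closed cone, invariant under $\ell\mapsto\ell e^{\tau J}$ by \eqref{shift}. The union $\cK$ of the $\cK_n$ is a convex cone. Suppose that $0\neq\ell\in\cK_n$. By the Jordan decomposition there are $\nu\in\R$ and an integer $l\geq0$ such that, as $\tau\to+\infty$,
\[
\tau^{-l}e^{-\nu\tau}\ell e^{\tau J}=f(\tau)+o(1),\qquad f(\tau)=\sum_{j=1}^{j_0}\Re(e^{i\omega_j\tau}\psi_j).
\]
Here $j_0\geq1$, $0\le\omega_1<\dots<\omega_{j_0}$, and $\psi_j$ is an eigenfunctional for $\nu+i\omega_j$.

There are arbitrarily large times at which all the $e^{i\omega_j\tau}$ are arbitrarily close to $1$. Hence $f(\R)\subset\cK_n$, and the convex hull of $\overline{f(\R)}$ is a compact subset of $\cK$. It contains the mean value of $f$ with respect to the nonnegative weight $1+\cos\omega_1\tau$. This mean is a positive multiple of $\Re\psi_1$, so $\Re\psi_1\in\cK$.

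By Lemma \ref{signs} there is $v\in\cV$ with $\Re\psi_1M(v)>0$. Let $v_j=e^{\nu j\tau/2}v(\cdot-j\tau)$, where $e^{i\omega_1\tau}=1$. Then $\psi_1M(v_j)=\psi_1M(v)$. The functions $e^{-\nu t/2}\|z_{v_j}(t)\|$ are translates of one $L^2$ function, so $\psi_1M(v_i,v_j)\to0$ for $i\neq j$ as $\tau\to\infty$. Thus $\Re\psi_1M$ has infinite index, a contradiction.
\end{proof}

Next we find a regular zero of $M$. It plays the role of the reference trajectory in Coron's return method \cite{CB}. That a large index yields a regular zero is a principle of Agrachev's theory \cite[Chapter 20]{AS}. The direct proof below uses B\'ar\'any's argument for the colorful Carath\'eodory theorem \cite{Ba}. Let $S$ be the unit sphere of $E$.

\begin{lem}\label{family}
There are $T>1$ and a finite sum $v(t,\theta)=v_0(t)+\sum_{i\geq1}a_i(\theta)v_i(t)$, with $v_i\in\cV$ and $a_i\in C^\infty(S)$, such that
\[
M(v(\cdot,\theta))=-\theta,\qquad\theta\in S .
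\]
The function $v_0$ is supported in $[0,1]$ and has nonzero slope at $0^+$. The other $v_i$ are supported in $[1,T]$.
\end{lem}

\begin{proof}
Let $r=\dim E$, and call $v,v'$ orthogonal if $M(v,v')=0$. Orthogonality to a finite set is a condition of finite codimension. We claim that $v\mapsto M(v)$ maps every subspace $\cV'\subset\cV$ of finite codimension onto $E$.

By Lemma \ref{index} and compactness, there is a finite set $\mathcal F_1\subset\cV'$ such that each $\ell\neq0$ is positive at some point of $M(\mathcal F_1)$. Repeating this in smaller subspaces, we get mutually orthogonal sets $\mathcal F_1,\dots,\mathcal F_r\subset\cV'$ with the same property. Given $b\in E$, choose $v_i\in\mathcal F_i$ and $c_i\geq0$ that minimize the norm of $d=b-\sum_ic_iM(v_i)$.

Suppose $d\neq0$. The vectors $M(v_i)$ with $c_i>0$ lie in $d^\perp$, which has dimension $r-1$. By Carath\'eodory's theorem for cones we may assume that some $c_i$ vanishes. Replace that $v_i$ by an element of $\mathcal F_i$ with $\langle d,M(v_i)\rangle>0$, and increase $c_i$. This decreases $|d|$, which is absurd. So $b=M(\sum_i\sqrt{c_i}\,v_i)$, and the claim holds.

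We can therefore choose pairwise orthogonal $v_1,\dots,v_{2r}$ such that the vectors $M(v_i)=-M(v_{r+i})$, $i\le r$, form a basis of $E$. By \eqref{shift} we may translate them so that their supports lie in some $[1,T]$. The map $a\mapsto M(\sum_ia_iv_i)$ vanishes at $(1,\dots,1)$ and is a submersion there. Take any $v_0$ as in the statement. For small $\eps>0$, the implicit function theorem gives smooth $\tilde a_i(\theta)$ with $M(\eps v_0+\sum_i\tilde a_i(\theta)v_i)=-\eps^2\theta$. Set $a_i=\tilde a_i/\eps$.
\end{proof}

\subsection{Strategy and outline}

Define the \emph{reference trajectories} $\Gamma=(z,\zeta):\R\times S\to X$ by
\begin{equation}\label{Gamma}
z(t,\theta)=z_{v(\cdot,\theta)}(t),\qquad\zeta(t,\theta)=e^{tJ}\Big(\theta+\int_{-\infty}^te^{-sJ}q(z(s,\theta))\,ds\Big).
\end{equation}
The map $\Gamma$ is $C^1$, and $\Gamma(\cdot,\theta)$ solves \eqref{model} with control $v(\cdot,\theta)$. For $t\le0$ it equals $(0,e^{tJ}\theta)$. For $t>0$ we have $z\neq0$ by Lemma \ref{memory}. For $t\geq T$ we have $\xi=e^{tJ}(\theta+M(v(\cdot,\theta)))=0$.

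So $\Gamma$ leads from the slow subspace $E$ to the set $\{\eta=0,\ \xi=0\}$, where free solutions decay at rate $\Lambda$. Our feedback waits until the state is very close to $E$, and then makes it follow a dilate of $\Gamma$. The outcome is the following key proposition.

\begin{prop}\label{key}
For a suitable $\Lambda$ there is a continuous, time-periodic map $k:\R\times X\to\R^m$ such that:
\begin{itemize}
\item[(a)] $|k(t,x)|\le C\rho(x)$, and $k$ is Lipschitz on the product of $\R$ with any shell;
\item[(b)] $k(t,D_ax)=a\,k(t,x)$ for some $a>1$;
\item[(c)] the solutions of \eqref{model} with $v=k(t,x)$ and $\eta=0$ satisfy
\[
\rho(x(t))\le Ce^{-\lambda'(t-t_0)}\rho(x(t_0)),\qquad t\geq t_0 .
\]
\end{itemize}
If the eigenvalues of $J$ have negative real part, $k$ can be chosen independent of $t$.
\end{prop}

In its proof we use Lemma \ref{wp}, which depends only on (a): the closed-loop model is globally well posed, and
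\begin{equation}\label{growth}
\rho(x(t))\le Ce^{C(t-s)}\rho(x(s)),\qquad t\geq s .
\end{equation}

\section{Building the feedback laws}\label{sec:build}

All solutions in this section have $\eta=0$. We use two elementary facts. An injective $C^1$ immersion of a finite-dimensional manifold into a normed space is bi-Lipschitz on compact sets. A bounded Lipschitz map from a subset of a metric space to $\R^m$ has a bounded Lipschitz extension. A large parameter $L$ will be chosen last, and the constants $c,C$ never depend on it.

\subsection{A periodic feedback}

Fix $\beta>0$ such that the spectrum of $J$ lies in $\{\Re s<2\beta\}$, and take $\Lambda>3\beta+4\lambda'$. For $\zeta_0=\eps^2\theta\in E\setminus\{0\}$, the curve $D_\eps\Gamma(\cdot,\theta)$ solves \eqref{model} with control $\eps v(\cdot,\theta)$.

The map $(t,\zeta_0)\mapsto(t,D_\eps\Gamma(t,\theta))$ is an injective immersion. Indeed, by Lemma \ref{memory} the $z$ component at time $t$ determines the control before $t$, hence $z$ before $t$. The $\zeta$ component then determines $\zeta_0$, by \eqref{Gamma}. The same argument applies to first variations with respect to $\zeta_0$.

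Consider the compact set of points of this family with $0\le t\le T$ and $\rho=1$. On it, the control is a Lipschitz function of $(t,x)$, bounded by $C\min(t,T-t)$. Extend it to a Lipschitz function on $[0,T]\times\{\rho=1\}$, and truncate each component at $\pm C\min(t,T-t)$. Then extend it by $k(t,D_\eps x)=\eps k(t,x)$, by zero for $T\le t\le L$, and by $L$-periodicity. Properties (a) and (b) hold, and every $D_\eps\Gamma(\cdot,\theta)$ is a closed-loop solution on $[0,T]$.

Every closed-loop solution satisfies
\begin{equation}\label{kill}
|\xi(T)|\le C\|z(0)\|\,\rho(x(0)).
\end{equation}
If $\|z(0)\|\geq c\rho(x(0))$, this follows from \eqref{growth}. Otherwise, dilate so that $|\zeta(0)|=1$ and compare with $\Gamma(\cdot,\zeta(0))$ by Gronwall's inequality.

Now let $\rho(x(0))=1$. After one period, $\|z(L)\|\le Ce^{-\Lambda L}$ and $\rho(x(L))\le Ce^{\beta L}$. Using \eqref{kill} in the second period, we get
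\[
|\xi(2L)|\le Ce^{(3\beta-\Lambda)L},\qquad\|z(2L)\|\le Ce^{(\beta-\Lambda)L}.
\]
For large $L$ this gives $\rho(x(2L))\le e^{-2\lambda'L}$. Homogeneity and \eqref{growth} yield (c).

\subsection{Geometry of the reference trajectories}

For the rest of this section, the spectrum of $J$ lies in $\{\Re s<-2\gamma\}$ for some $\gamma>0$. We set
\begin{equation}\label{choice}
N=5+3\lambda'/\gamma,\qquad\Lambda=3\lambda'N,
\end{equation}
and choose the norm of $E$ so that $\langle J\zeta,\zeta\rangle\le-2\gamma|\zeta|^2$. Each nonzero orbit of $e^{tJ}$ then crosses $S$ exactly once, transversally, and
\begin{equation}\label{free}
\rho(\Phi_tx)\le Ce^{-\gamma t}\rho(x).
\end{equation}

\begin{lem}\label{geom}
\begin{itemize}
\item[(1)] For $h\geq0$ we have $\Phi_h\Gamma(t,\theta)\neq0$. If $\Phi_h\Gamma(t,\theta)=\Gamma(t',\theta')$, then $t'=t+h$.
\item[(2)] If $b\in\R$, $\vartheta\in T_\theta S$ and $e\in\R^m$ satisfy $b\,\partial_t\Gamma+\partial_\theta\Gamma\,\vartheta=(Be,0)$ at $(t,\theta)$, then $b$, $\vartheta$ and $e$ vanish.
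\item[(3)] $\Gamma$ is an injective immersion.
\end{itemize}
\end{lem}

\begin{proof}
(1) The $z$ components of the two states come from the past inputs $g(s)=1_{s>h}\,v(t+h-s,\theta)$ and $g'(s)=v(t'-s,\theta')$. If $t>0$, then $g\neq0$, and the first state is nonzero by Lemma \ref{memory}. If $t\le0$, it equals $(0,e^{(t+h)J}\theta)\neq0$.

If the two states coincide, Lemma \ref{memory} gives $g=g'$. If this function is nonzero, the maximum of its support is both $t+h$ and $t'$. Otherwise $t,t'\le0$ and $e^{(t+h)J}\theta=e^{t'J}\theta'$, so again $t'=t+h$.

(2) By Lemma \ref{memory}, $e=0$ and $b\,\partial_tv+\partial_\theta v\,\vartheta=0$ a.e.\ on $(-\infty,t)$. Suppose $t>0$. Just after time $0$ we have $\partial_tv\neq0$ and $\partial_\theta v=0$, so $b=0$. Then $\partial_\theta z\,\vartheta=0$ on $(-\infty,t]$, and \eqref{Gamma} gives $e^{tJ}\vartheta=0$. If $t\le0$, the $\zeta$ component reads $bJ\theta+\vartheta=0$, and transversality concludes.

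(3) Take $e=0$ in (2) and $h=0$ in (1). Once the times and the past inputs agree, \eqref{Gamma} gives $\theta=\theta'$.
\end{proof}

\subsection{A stationary feedback at one scale}

Let $\cN=\Gamma([0,T]\times S)$, a compact set that avoids $0$. Fix $r_\pm>0$ with $r_-<\rho<r_+$ on $\cN$. For small $\delta$, the closed $\delta$-neighborhood $\cN_\delta$ of $\cN$ lies in the shell $\{r_-\le\rho\le r_+\}$.

The curves $\Gamma(\cdot,\theta)$ come from infinity and tend to $0$, uniformly in $\theta$. So they meet this shell only for $t$ in a compact interval $I\supset[0,T]$. Let $\tilde\kappa:X\to\R^m$ be a bounded Lipschitz extension of the function $v\circ\Gamma^{-1}$ on $\Gamma(I\times S)$, and set
\[
\kappa(x)=\big(1-\operatorname{dist}(x,\cN)/\delta\big)_+\,\tilde\kappa(x).
\]
This Lipschitz map is supported in $\cN_\delta$, and $\kappa(\Gamma(t,\theta))=v(t,\theta)$ for all $(t,\theta)\in\R\times S$.

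Consider the solutions of \eqref{model} with $\rho(x(0))\le r_+$ and $|v|\le\sup|\tilde\kappa|$. At time $T+1$ they lie in a fixed bounded set. By \eqref{free}, there is $T_1>T+1$ such that $\Phi_t$ maps this set into $\{\rho<r_-\}$ for all $t\geq T_1-T-1$. The time $T_1$ does not depend on $\delta$.

The cut-off in $\kappa$ might create equilibria or periodic orbits. The next lemma excludes this.

\begin{lem}\label{notrap}
If $\delta$ is small, every solution of \eqref{model} with $v=\kappa(x)$ and $x(0)\in\cN_\delta$ satisfies
\[
c\le\rho(x(t))\le C\quad\text{for }0\le t\le T_1,\qquad\rho(x(t))<r_-\quad\text{for }t\geq T_1 .
\]
\end{lem}

\begin{proof}
The upper bound on $[0,T_1]$ holds because the control is bounded. For $t\le T_1$, the last visit to $\cN_\delta$ before $t$ shows that $x(t)\in\Phi_h\cN_\delta$ for some $h\in[0,T_1]$. The union of the sets $\Phi_h\cN$, $0\le h\le T_1$, is compact and avoids $0$ by Lemma \ref{geom}(1). This gives the lower bound for small $\delta$.

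By the choice of $T_1$, it remains to show that $x(t)\notin\cN_\delta$ for $T+1\le t\le T_1$. Suppose this fails for solutions $x_n$ with $\delta_n\to0$. Along a subsequence, $x_n(0)$ converges to a point of $\cN$ and the controls converge weakly-$*$ to some $\bar v\in L^\infty(0,T_1)$. Since $e^{tA_K}B$ is integrable with values in $\mathcal L(\R^m,X)$, the $x_n$ converge uniformly in $X$ to a solution $x$ of \eqref{model} with control $\bar v$. The closed set $\Theta=\{t\in[0,T_1]:x(t)\in\cN\}$ contains $0$ and some $t^*\geq T+1$, and $\bar v=0$ a.e.\ outside $\Theta$.

For $t\in\Theta$, write $x(t)=\Gamma(\tau(t),\theta(t))$ with $\tau(t)\in[0,T]$. Consider the weaker norm $\|(\lambda_0-A_K)^{-1}\cdot\|_Y$, with $\lambda_0$ large. For this norm, $x$ is Lipschitz and satisfies \eqref{model} a.e., and $\Gamma$ is still an injective immersion. So $(\tau,\theta)$ is Lipschitz on $\Theta$. We differentiate at almost every point of $\Theta$ and subtract the equation of $\Gamma$:
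\[
(\dot\tau-1)\,\partial_t\Gamma+\partial_\theta\Gamma\,\dot\theta=\big(B(\bar v-v(\tau,\theta)),0\big).
\]
By Lemma \ref{geom}(2), $\dot\tau=1$ a.e.\ on $\Theta$. By Lemma \ref{geom}(1), $\tau(t)-t$ takes the same value at the two ends of each component of $[0,t^*]\setminus\Theta$. Extended by constants on these components, it is a Lipschitz function with zero derivative a.e. Hence $\tau(t^*)=\tau(0)+t^*>T$, a contradiction.
\end{proof}

We shall repeat $\kappa$ at a sequence of scales. A solution that has followed $\Gamma$ must then cross the smaller scales without switching the feedback on. The reason it does is that its high modes have died out, which is not the case on $\cN\cap\{\xi=0\}$.

\begin{lem}\label{landing}
There are $\Lambda_1>0$, a spectral projection $R$ of $A_K$, and a neighborhood $\mathcal U$ of $z(T_1,S)$ in $Z\cap X$, such that
\[
\|e^{tA_K}z\|\geq ce^{-\Lambda_1t},\qquad\|Re^{tA_K}z\|\le Ce^{-(\Lambda_1+1)t},\qquad z\in\mathcal U,\ t\geq0 .
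\]
Moreover, $|\xi|+\|Rw\|\geq c$ on $\cN_\delta$ if $\delta$ is small.
\end{lem}

\begin{proof}
By Lemma \ref{memory} and compactness, finitely many eigenfunctionals $\psi_i$ of $A_K$ satisfy $\sum_i|\psi_i(z)|\geq c$ on a bounded neighborhood $\mathcal U$ of $z(T_1,S)$. Choose $\Lambda_1>0$ so that their eigenvalues have real part at least $-\Lambda_1$, and let $R$ be the spectral projection for $\{\Re s<-\Lambda_1-1\}$. Both estimates follow. Lemma \ref{memory} also gives $Rz(t,\theta)\neq0$ for $t>0$, while $|\xi|=1$ at $t=0$. So the continuous function $|\xi|+\|Rw\|$ is positive on the compact set $\cN$.
\end{proof}

We now fix $\delta$ so that Lemmas \ref{notrap} and \ref{landing} apply.

\subsection{A stationary feedback at all scales}

Define the feedback and its \emph{tubes} by
\[
k(x)=\sum_{j\in\Z}e^{-jL}\kappa(D_{e^{jL}}x),\qquad\cT_j=D_{e^{-jL}}\cN_\delta .
\]
For large $L$ the tubes are disjoint, $|k|\le C\rho$, and (a), (b) hold with $a=e^L$. Lemma \ref{notrap} and scaling give the following property.
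\begin{itemize}
\item[$(*)$] A solution that is in $\cT_j$ at time $t$ meets no other tube on $[t,t+T_1]$. After $t+T_1$ it is free until it meets a tube $\cT_{j'}$ with $j'>j$, if it ever does.
\end{itemize}

\begin{lem}\label{good}
For large $L$ there is $T_2>0$ such that every closed-loop solution satisfies
\begin{equation}\label{goodtime}
\rho(x(t))\le\tfrac12e^{-\lambda't}\rho(x(0))\quad\text{for some }t\in[0,T_2].
\end{equation}
\end{lem}

\begin{proof}
Let $\rho_0=\rho(x(0))>0$, $h=L/(3\lambda')$ and $\eps=e^{-(N-1)L}$. By \eqref{choice}, $e^{-\Lambda h}=\eps e^{-L}$.

\emph{Step 1: the solution decays quickly or comes very close to $E$.} Let $t_1$ be the first time at which $x$ is in a tube, and $t_2$ the first later time at which it is in a different tube. These times may be infinite. On $[0,t_2)$ the control vanishes outside $[t_1,t_1+T_1]$, so $\rho(x(t))\le C\rho_0$ up to time $t_2$. If $t_1\le h$ and $t_2\le t_1+h$, then $\rho(x(t_2))\le Ce^{-L}\rho_0$ and $\lambda't_2\le2L/3$. In this case \eqref{goodtime} holds at $t_2$.

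Otherwise, let $[s_0,s_1)$ be the first of the intervals $[0,t_1)$, $[t_1,t_2)$ that is longer than $h$, and let $s=s_0+h\le2h$. The solution is free on $[s_0+T_1,s_1)$. Hence $\|z(t)\|\le Ce^{-\Lambda(t-s_0)}\rho_0$ on $[s_0,s_1)$. We may assume $\rho(x(s))\geq e^{-L}\rho_0$, since otherwise \eqref{goodtime} holds at $s$. Then $|\xi(s)|^{1/2}\geq\frac12e^{-L}\rho_0$.

Fix $C_1\geq0$ with $e^{2\gamma C_1}r_-^2\geq2$. Since $\dot\xi=J\xi$ while the solution is free, \eqref{semigroup} gives
\begin{equation}\label{close}
\|z(t)\|\le C\eps\,|\xi(t)|^{1/2},\qquad s-C_1\le t<s_1 .
\end{equation}
Under the free flow, $|\xi|^{1/2}$ passes through one of the values $e^{-jL}$ within time $L/\gamma$. At that moment, by \eqref{close}, $D_{e^{jL}}x$ is within $C\eps$ of $\{0\}\times S\subset\cN$, so $x\in\cT_j$. Therefore $s_1\le s+L/\gamma$.

\emph{Step 2: it follows a reference trajectory.} By (b) we may assume $x(s_1)\in\cT_0$, so that $\rho_0\geq c$. By \eqref{close}, $r_-^2/2\le|\xi(s_1)|\le r_+^2$. Hence $\xi(s_1-C_1)=e^{-\tau J}\theta$ for some $\theta\in S$ and $0\le\tau\le C$, and
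\[
\|x(s_1-C_1)-\Gamma(-\tau,\theta)\|\le C\eps .
\]
On $[-\tau,T_1]$ the curve $\Gamma(\cdot,\theta)$ stays well inside a shell that does not depend on $L$. In that shell $k=\kappa$ for large $L$. With $s_2=s_1-C_1+\tau$, Gronwall's inequality gives
\[
\|x(s_2+t)-\Gamma(t,\theta)\|\le C\eps,\qquad0\le t\le T_1 .
\]
In particular $x(s_2)\in\cT_0$. At time $s_3=s_2+T_1$ we have $z(s_3)\in\mathcal U$ and $|\xi(s_3)|\le C\eps$.

\emph{Step 3: it crosses many scales freely.} By $(*)$, the solution is free after $s_3$ until it meets some $\cT_j$ with $j\geq1$. Suppose this happens at time $s_3+t$, at a point where $\rho\geq\eps^{1/3}$. Lemma \ref{landing} gives $ce^{-\Lambda_1t}\le\|z\|\le Ce^{-L}$, so $t\geq L/\Lambda_1-C$. Since $e^{jL}\le r_+/\rho$, the value of $|\xi|+\|Rw\|$ at the dilated point $D_{e^{jL}}x\in\cN_\delta$ is at most
\[
C\frac{|\xi|}{\rho^2}+C\frac{\|Rz\|}{\|z\|}\le C\eps^{1/3}+Ce^{-L/\Lambda_1}.
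\]
For large $L$ this contradicts Lemma \ref{landing}.

Thus either the solution meets a tube by time $s_3+h$, and there $\rho<\eps^{1/3}$, or it is free until $s_3+h$, and there $\rho\le C\eps^{1/2}$. In both cases $\rho(x(t))\le C\eps^{1/3}\rho_0$ at some time $t\le T_2:=3h+L/\gamma+C$. By \eqref{choice},
\[
\eps^{1/3}=e^{-(4/3+\lambda'/\gamma)L},\qquad\lambda'T_2=(1+\lambda'/\gamma)L+C .
\]
So \eqref{goodtime} holds for large $L$.
\end{proof}

Fix such an $L$ and iterate Lemma \ref{good}. We get times $t_n$, with gaps at most $T_2$, such that $\rho(x(t_n))\le2^{-n}e^{-\lambda't_n}\rho(x(0))$. If they accumulate, the solution vanishes from their limit on. Together with \eqref{growth} this gives (c), and Proposition \ref{key} is proved. \qed

\section{Well-posedness of the closed-loop systems}\label{sec:wp}

With $u=Ky+k(t,y)$, the system \eqref{sys} becomes
\begin{equation}\label{closed}
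\dot y=A_Ky+Bk(t,y)+F(y).
\end{equation}

\begin{lem}\label{wp}
Let $k$ satisfy (a). The model \eqref{model} with $v=k(t,x)$ has unique global forward solutions, and they satisfy \eqref{growth}. The solutions of \eqref{closed} exist, are unique, and satisfy \eqref{growth} as long as they remain in a fixed small neighborhood of $0$. The constant in \eqref{growth} depends on $k$ only through the bound $|k|\le C\rho$.
\end{lem}

\begin{proof}
Consider a solution of either system on $[s,t]$ with $t-s\le1$, and let $\bar\rho$ be the maximum of $\rho$ along it. Near $0$ we have $\|F(y)\|_Y\le C\rho(y)^2$. On $[s,t]$, Duhamel's formula gives
\[
\|w\|\le C\rho(x(s))+C(t-s)^{1-\alpha}\bar\rho,\qquad|\zeta|\le C\rho(x(s))^2+C(t-s)\bar\rho^2 .
\]
So $\bar\rho\le C\rho(x(s))$ when $t-s$ is below a fixed number, and \eqref{growth} follows by iteration.

In a shell the nonlinear terms are bounded and Lipschitz from $X$ to $Y$, so solutions exist and are unique as long as they stay there. If $\liminf\rho=0$ at a finite time, \eqref{growth} shows that the solution tends to $0$ at that time. It also shows that the only solution starting from $0$ is the zero solution.
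\end{proof}

\section{Exponential stabilization}\label{sec:proofs}

\subsection{General systems: proof of Theorem \ref{main}}

Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{nec}. Assume (i). Let $k$ be given by Proposition \ref{key}, or $k=0$ if $E=\{0\}$. By (a) and \eqref{gauge}, $U=K+k$ is a feedback law. We have to restore the component $\eta$ and the terms that the model neglects.

Choose $t_*>0$ so large that, with $\varrho=e^{-\lambda t_*}$, the factor $Ce^{-\lambda't_*}$ in (c) is at most $\varrho/4$ and $\|e^{t_*A_K}|_{E_1}\|\le\varrho/2$. Let $y$ solve \eqref{closed} with $y(t_0)=y_0\neq0$, and set $y_1=y(t_0+t_*)$. Denote by $\eta_0,\eta_1$ the components of $y_0,y_1$ in $E_1$. We claim that for small $\eps_1$, uniformly in $t_0$,
\begin{equation}\label{claim}
\rho(y_0)\le\eps_1\ \text{ and }\ \|\eta_0\|\le\eps_1\rho(y_0)\quad\Longrightarrow\quad\rho(y_1)\le\tfrac12\varrho\,\rho(y_0).
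\end{equation}

Choose an integer power $\eps$ of $a$ such that $x=D_{1/\eps}y$ satisfies $1\le\rho(x(t_0))\le a$. By Lemma \ref{wp}, $x$ is uniformly bounded on $[t_0,t_0+t_*]$, and $F(D_\eps x)=\eps^2Q(w,w)+O(\eps^3)$. By (b), $x$ solves the closed-loop model with an additional source that is $O(\eps_1)$ in $Y$. Let $\bar x$ solve the exact closed-loop model, starting from $x(t_0)$ with its $\eta$ component removed.

By \eqref{growth} there is $r_0>0$, independent of $\eps_1$, such that the conclusion of \eqref{claim} holds if $\rho(x(t))\le r_0$ at some time in the interval. If there is no such time, $x$ stays in a fixed shell, and Gronwall's inequality in a slightly larger shell gives $\|x-\bar x\|\le C\eps_1$. Then \eqref{claim} follows from (c) applied to $\bar x$.

When $\|\eta_0\|>\eps_1\rho(y_0)$ we use \eqref{growth} instead. Together with Duhamel's formula for $\eta$, this gives, for all small $y_0$,
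\[
\rho(y_1)\le\tfrac12\varrho\,\rho(y_0)+C_2\|\eta_0\|,\qquad\|\eta_1\|\le\tfrac12\varrho\|\eta_0\|+C\rho(y_0)^2 .
\]
The function $W=\rho+2C_2\varrho^{-1}\|\eta\|$ is comparable to $\rho$ and satisfies $W(y_1)\le\varrho W(y_0)$ near $0$. By iteration and Lemma \ref{wp}, the solution is global and
\[
\rho(y(t))\le Ce^{-\lambda(t-t_0)}\rho(y_0).
\]
Since $\|y\|+|U(t,y)|\le C\rho(y)$ near $0$, \eqref{gauge} gives (iii). The feedback $U$ is stationary whenever $k$ is. \qed

\subsection{Viscous Burgers equation: proof of Theorem \ref{thm-burgers}}

Take $A=\partial_x^2$, $Y=H^{-7/4}(\T)$, $\alpha=7/8$ and $Q(y,y')=-\frac12\partial_x(yy')$. Since $L^1(\T)\subset H^{-3/4}(\T)$, (H1) and (H2) hold. Write $G_s=(s-\partial_x^2)^{-1}\phi$.

\medskip\noindent{\bf (1) The criterion.} (H3) holds because every $\phi_n$ is nonzero. The uncontrollable eigenfunctionals are the multiples of $\psi(y)=-\int\phi_n'y$, with eigenvalue $-n^2<0$. An integration by parts gives $\Pi_\psi=\frac{n^2}2I_n$, and Theorem \ref{main} applies.

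\medskip\noindent{\bf (2) Random signs.} Fix $n\geq1$, and let $s=-n^2/2+i\omega$ and $g_j=i\omega a_j/(s+j^2)$. Then $|g_j|\le a_j$, and $g_j\to a_j$ as $\omega\to\infty$. Expanding in cosines,
\[
\omega^2\int_\T\cos nx\,|G_s|^2dx=\pi\,\Sigma(\omega)+O(1),\qquad\Sigma(\omega)=\sum_{j\geq0}\epsilon_j\epsilon_{j+n}\Re(g_j\overline{g_{j+n}}).
\]
The products $\epsilon_j\epsilon_{j+n}$, $j\geq0$, are independent uniform signs. Their coefficients are uniformly bounded, and the variance of $\Sigma(\omega)$ tends to infinity by Fatou's lemma. By Lindeberg's theorem, for each fixed $b$ the probability that $\Sigma(\omega)>b$ tends to $1/2$.

Hence, along integers $\omega\to\infty$, the event $\{\limsup\Sigma=+\infty\}$ has probability at least $1/2$. It is a tail event for these products, so its probability is $1$. By symmetry $\liminf\Sigma=-\infty$ almost surely. Thus, almost surely, every $I_n$ takes both signs.

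\medskip\noindent{\bf (3) The point actuator.} Here $\phi_n=\frac1\pi\cos nx$, and $G_s$ is a nonzero multiple of $\cosh(\sqrt s\,(\pi-|x|))$ on $[-\pi,\pi]$. The function $I_n$ is even. For $\omega\geq0$ and $s=-n^2/2+i\omega$, write $\sqrt s=p+ib$, with $p\geq0$ and $b=(p^2+n^2/2)^{1/2}$. Then $I_n(\omega)$ has the sign of
\begin{equation}\label{explicit}
\int_0^\pi\cos(n(\pi-r))\,(\cosh2pr+\cos2br)\,dr=\frac{2\,(p\sinh2\pi p+b\sin2\pi b)}{4p^2+n^2}.
\end{equation}

For $n=1$, this is negative near $p=0$, because $\sin(\sqrt2\pi)<0$, and positive for large $p$. Theorem \ref{main} therefore gives every rate $\lambda<4$.

For $n=2$, it is always positive. If $p\le1/2$, then $b\in[\sqrt2,3/2]$, so both terms in the numerator are nonnegative, and they do not vanish together. If $p\geq1/2$, then $b\le3p$ and $\sinh2\pi p>3$. Moreover, the ratio of \eqref{explicit} to $\int_0^\pi(\cosh2pr+\cos2br)\,dr$ tends to $1$ as $p\to\infty$. Hence
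\begin{equation}\label{coercive}
\int_\T\cos2x\,|G_s|^2dx\geq c\int_\T|G_s|^2dx,\qquad\Re s=-2 .
\end{equation}

Suppose that a solution as in the statement exists for some $\lambda>4$. Let $\tilde y=1_{t>0}e^{2t}y$ and $\tilde u=1_{t>0}e^{2t}u$, and denote the norm of $L^2(\R\times\T)$ by $\|\cdot\|_2$. Then
\[
(\partial_t-2-\partial_x^2)\tilde y=\tilde u\,\phi+\delta_{t=0}\,y_0+f,\qquad f=-\tfrac12\partial_x(y\tilde y),\qquad\|f\|_{L^2(\R;Y)}\le C\eps_0\|\tilde y\|_2 .
\]
Integrating in $x$ shows that $\tilde u\in H^{-1}(\R)$. The Fourier transform in time gives $\tilde y=g+g_1$, where, with $s=-2+i\omega$,
\[
\widehat g(\omega)=\widehat{\tilde u}(\omega)\,G_s,\qquad\widehat{g_1}(\omega)=(s-\partial_x^2)^{-1}\big(y_0+\widehat f(\omega)\big).
\]
Since $|s+j^2|\geq c(1+j^2+|\omega|)$ for all $j\in\Z$, we have $\|g_1\|_2\le C(\eps+\eps_0\|\tilde y\|_2)$. We apply \eqref{coercive} to $g$ and use Young's inequality. For small $\eps_0$ this gives
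\[
\iint\cos2x\;\tilde y^2\,dx\,dt\geq c\|\tilde y\|_2^2-C\|g_1\|_2^2\geq-C\eps^2 .
\]
On the other hand, $\frac d{dt}\big(e^{4t}\int y\sin2x\,dx\big)=\int\cos2x\;\tilde y^2\,dx$, and $e^{4t}\|y(t)\|\to0$. So the double integral equals $-\pi\eps$. This is impossible for $0<\eps<\eps_0$ if $\eps_0$ is small. \qed

\subsection{Navier--Stokes equations: proof of Theorem \ref{thm-ns}}

(H1) and (H2) hold with $\alpha=3/4$, by the estimate $\|\mathbb P(y\cdot\nabla y')\|_Y\le C\|y\|\,\|y'\|$ of \cite{FK}. All eigenvalues are negative. The profiles that fail (H3) lie in a countable union of finite-dimensional subspaces, which is meagre in $Y_\cO$.

For a real eigenfunction $\psi$, controllable or not, define $\Pi_\psi$ by the same formula as before. If $D\psi$ is the symmetric gradient of $\psi$, then
\[
\Pi_\psi(\omega)=q_\psi\big(G(\tfrac\mu2+i\omega)\big),\qquad q_\psi(f)=\int_\Omega(D\psi\,f)\cdot\bar f\,dx .
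\]
The form $q_\psi$ is continuous on $L^2$. So $\omega^2\Pi_\psi(\omega)\to q_\psi(\phi)$ as $\omega\to\infty$, whenever $\phi\in C_c^\infty(\cO)$ is divergence free.

The matrix $D\psi$ is analytic in $\Omega$ and, by Korn's inequality, not identically zero. It is traceless, so it has a positive eigenvalue at some point of $\cO$. The unit sphere of each eigenspace is therefore covered by finitely many compact subsets $\mathcal C$ with the following property: there are $\chi\in C_c^\infty(\cO)$ and a unit vector $e$ such that $\int\chi^2(D\psi\,e)\cdot e\geq2$ for all $\psi\in\mathcal C$. By compactness of $\mathcal C$, the set
\[
\mathcal G_{\mathcal C}=\{\phi\in Y_\cO:\ \text{for each }\psi\in\mathcal C\text{ there is }\omega\neq0\text{ with }\Pi_\psi(\omega)>0\}
\]
is open.

To see that it is dense, take a unit vector $e'\perp e$, and set $h_j=j^{-1}\chi\sin(je'\cdot x)$ and
\[
f_j=(e'\cdot\nabla h_j)\,e-(e\cdot\nabla h_j)\,e'=\chi\cos(je'\cdot x)\,e+O(1/j).
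\]
These fields are divergence free. They tend to $0$ weakly in $L^2$, hence strongly in $Y$. For divergence-free $\phi\in C_c^\infty(\cO)$ and $b>0$, the quantity $q_\psi(\phi+bf_j)$ converges, uniformly on $\mathcal C$, to a limit that is at least $q_\psi(\phi)+b^2$. So if $b$ is large, $\phi+bf_j\in\mathcal G_{\mathcal C}$ for all large $j$.

The intersection of the countably many sets $\mathcal G_{\mathcal C}$ is residual. For $\phi$ in it, both $\Pi_\psi$ and $\Pi_{-\psi}=-\Pi_\psi$ take positive values, for every $\psi$. Theorem \ref{main} concludes the proof. \qed

\section{Conclusion}

\subsection{Degenerate cases of the test}

Theorem \ref{main} says nothing about overshoot exponents $\sigma\le1/3$. When $\Pi_\psi$ vanishes identically, or is semidefinite without being coercive, cubic terms may still help. Theorem \ref{thm-burgers}(3) shows on an example that coercivity can rule this out. A test of the same kind at each higher order remains to be found.

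\subsection{Stationary feedback and cost}

Our stationary construction needs the uncontrollable modes to be stable. If $0$ is an uncontrollable eigenvalue, one expects obstructions of Brockett's type (see \cite[Chapter 11]{CB}), and we do not know the exact condition in the unstable case. The results are also local and not quantitative, since $\delta$ is obtained by compactness. It would be of interest to estimate the overshoot and the basin of attraction in terms of $\lambda$.

\end{document}
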